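\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\mathbb C}
\newcommand{\Bs}{\mathfrak B}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Ec}{{\mathbf E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\otimes}
\newcommand{\tw}{\ku^{\vartheta,\tau}_{\sigma}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
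\newtheorem{exa}[theorem]{Example}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title{Positive bases and quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the construction of weak Hopf algebras from double groupoids, and prove that the enlarged construction yields every indecomposable finite-dimensional weak Hopf algebra having a basis with non-negative structure constants. In the decomposable case a twist by a cocycle is also needed. Nothing is assumed about the signs of the antipode: its positivity is part of the conclusion, which settles a problem of Lu, Yan and Zhu on Hopf algebras. The resulting fusion categories are group-theoretical, which answers a question of Mombelli and Natale.
\end{abstract}

\maketitle

\section*{Introduction}

Let us call a basis of a finite-dimensional complex Hopf algebra \emph{positive} if the structure constants of the multiplication, the comultiplication, the unit and the counit are non-negative real numbers. The standard basis of the bismash product $\ku^G\#\ku F$ attached to an exact factorization of a finite group \cite{k,tak,maj} is of this kind. Lu, Yan and Zhu \cite{LYZ} proved that there is no other example, provided that the matrix of the antipode is non-negative as well. They call a basis without this last requirement \emph{nearly positive}, and they leave open whether the two notions can differ in finite dimension. The weaker notion has recently reappeared in the study of the pentagon equation \cite{CJ}.

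\medbreak
Guided by this theorem, Andruskiewitsch and Natale \cite{AN1} showed that the boxes of a finite \emph{vacant} double groupoid span a weak Hopf algebra, or quantum groupoid, which may be twisted by cocycles. In \cite{AN2} they weakened vacancy to a \emph{filling condition}, at the cost of inserting a weight $\vt$ in the comultiplication. When $\vt$ is positive, the boxes form a positive basis of their quantum groupoid $\ku^\vt\T$. Mombelli and Natale \cite{MN} asked whether all the fusion categories $\Rep\ku^\vt\T$ are group-theoretical, and proved this in the vacant case.

One would like to know how far such constructions can go. Which quantum groupoids have a positive basis? Do they all come from double groupoids?

\medbreak
The answer to the second question is negative. We introduce an operation, called \emph{inflation}, which depends on a set $Y$ acted on by the core groupoid of $\T$ and on a monomial matrix $u$. It produces quantum groupoids $H(\T,\vt,Y,u)$ with positive bases, some of which are not isomorphic to any $\ku^{\vt'}\T'$ (Example \ref{new}).

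Our main result, Theorem \ref{main}, is that the list is now complete. \emph{Every indecomposable quantum groupoid with a positive basis is isomorphic to some $H(\T,\vt,Y,u)$, and the basis is the standard one up to scalars.} No inflation is needed precisely when $\Ss^2$ has positive spectrum on the target subalgebra, as happens for $C^*$-quantum groupoids and whenever that subalgebra is commutative. Without indecomposability we obtain the same normal form with a twist by a cocycle.

Three consequences follow. First, the antipode is positive in every positive basis; in particular, the two notions of \cite{LYZ} coincide. Second, the quantum groupoids of \cite{AN1} admit an intrinsic characterization (Corollary \ref{coro}). Third, all the fusion categories involved are group-theoretical, and the question of \cite{MN} has an affirmative answer (Theorem \ref{gt}).

The idea of studying the supports of the unit and the counit comes from \cite{LYZ}. Core groupoids are due to Brown and Mackenzie \cite{BM}, and we borrow from \cite{AN3} the notions of frame and of extension by an abelian group bundle. Inflation is an instance of Schauenburg's Morita base change \cite{S2}; our contribution there is to find the base changes that positivity allows.

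\medbreak
Section 1 collects the constructions that we need. In Section 2 we determine the target subalgebra of a quantum groupoid with a positive basis, define inflation, and extract a double groupoid from the basis. Section 3 contains the computation of the structure constants, the main theorem and its applications.

\section{Double groupoids and quantum groupoids}

All algebras are finite-dimensional over $\ku$, and all groupoids are finite. Arrows are composed from left to right; $s(a)$ and $e(a)$ are the source and the end of $a$.

\subsection{Weak Hopf algebras}

\

A \emph{separable Frobenius algebra} is an algebra $R$ with a linear form $\phi$ such that the pairing $\phi(ab)$ is non-degenerate and $\sum_a aa^*=1$. Here $a$ runs over a basis, and $a^*$ is defined by $\phi(a^*b)=\delta_{a,b}$. The Nakayama automorphism $\nu$ is given by $\phi(ab)=\phi(b\,\nu(a))$.

Let $H$ be a quantum groupoid. The following facts can be found in \cite{BNS} and \cite[Sections 4 and 6]{S1}. The maps $\ep_t(h)=\ep(1_1h)1_2$ and $\ep_s(h)=1_1\ep(h1_2)$ are projections onto commuting subalgebras $H_t$ and $H_s$. The antipode $\Ss$ is bijective, and it agrees with $\ep_s$ on $H_t$ and with $\ep_t$ on $H_s$. Both $H^{\rm op}$ and $H^{\rm cop}$ are quantum groupoids with antipode $\Ss^{-1}$. The pair $(H_t,\ep)$ is separable Frobenius, with $\nu=\Ss^2$. For $z\in H_t$, $y\in H_s$ and $h,k\in H$,
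\begin{gather}
\label{w1}\Delta(z)=(z\ot1)\Delta(1)=\Delta(1)(z\ot 1),\quad
\Delta(y)=(1\ot y)\Delta(1)=\Delta(1)(1\ot y),\\
\label{w2}\ep(hk)=\ep(h\ep_t(k)),\qquad \ep_t(zhk)=z\,\ep_t(h\ep_t(k)),\\
\label{w3}h_1\ot\ep_t(h_2)=\Delta(1)(h\ot 1),\\
\label{w4}\Delta(1)=\sum\nolimits_a\Ss^{-1}(a)\ot a^*,\qquad \Delta(1)(y\ot1)=\Delta(1)(1\ot\Ss(y)).
\end{gather}
Finally, the canonical map
\begin{equation}\label{can}
H\ot_{H_t}H\to(H\ot H)\Delta(1),\qquad h\ot k\mapsto hk_1\ot k_2,
\end{equation}
is bijective; this is \cite[Theorem 6.1]{S1} for $H^{\rm op,cop}$.

We say that $H$ is \emph{indecomposable} if it is not a direct sum of two non-zero quantum groupoids. Direct summands of $H$ correspond to the central idempotents of $H$ lying in $H_s\cap H_t$, and also to the direct summands of the monoidal category $\Rep H$.

\subsection{Weak Hopf algebras arising from weighted double groupoids}

\

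Let $\T$ be a double groupoid with points $\Pc$, horizontal edges $\Hc$ and vertical edges $\Vc$; see \cite[Section 1]{AN1}. A box $A$ has top, left, right and bottom sides $t(A),l(A),r(A),b(A)$, and vertices $tl(A),tr(A),bl(A),br(A)$. We write $A*B$ for horizontal composition and $A\circ B$ for vertical composition, with $A$ on top. The horizontal, vertical and total inverses are $A^h$, $A^v$, $A^{-1}$. Edges are identified with their identity boxes. One calls $\T$ \emph{slim} if a box is determined by its four sides.

A \emph{corner} consists of a horizontal and a vertical edge with a common vertex, in one of the four possible positions. Its \emph{fillings} are the boxes having these two sides.

\begin{definition}
A \emph{weight} on $\T$ is a function $\vt:\Pc\to\ku^\times$ such that, for every corner, the values of $\vt$ at the opposite vertices of its fillings add up to $1$.
\end{definition}

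By taking inverses, it suffices to consider one of the four positions. The existence of a weight implies the \emph{filling condition}: every corner has a filling. Conversely, this condition implies that there is a positive weight \cite{AN2}. The constant $1$ is a weight exactly when $\T$ is vacant.

As in \cite{AN1}, a \emph{normalized 2-cocycle} is a pair of normalized $\ku^\times$-valued 2-cocycles, $\sigma$ for $\circ$ and $\tau$ for $*$, such that
\begin{equation}\label{compat}
\sigma(A*B,C*D)\,\tau(A\circ C,B\circ D)=\tau(A,B)\tau(C,D)\sigma(A,C)\sigma(B,D)
\end{equation}
for all composable arrays $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. This forces $\tau(x,y)=1$ for $x,y\in\Hc$, and $\sigma(g,h)=1$ for $g,h\in\Vc$. Let $\tw\T$ be the space spanned by the boxes, with
\[
AB=\sigma(A,B)\,A\circ B,\qquad \Delta(A)=\sum_{U*V=A}\vt(bl(V))\,\tau(U,V)\,U\ot V,
\]
the product being $0$ when $A\circ B$ is undefined. The unit is $\sum_{x\in\Hc}x$. The counit is $1/\vt(b(g))$ on $g\in\Vc$, and $0$ on the other boxes. Put
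\begin{equation}\label{antipode}
\Ss(A)=\frac{\vt(tr(A))}{\vt(br(A))}\,\tau(A,A^h)^{-1}\sigma(A^{-1},A^h)^{-1}A^{-1}.
\end{equation}

For $\sigma=\tau=1$ we write $\ku^\vt\T$. It is proved in \cite[Section 2]{AN2} that this is a quantum groupoid, and that its target subalgebra is the algebra of the \emph{core groupoid}. The arrows of the core are the boxes $a$ with trivial right and bottom sides, embedded as $\sum_{x\in\Hc}a*x$. The core acts freely on the boxes by left multiplication, and the orbits are the sets of fillings of the bottom right corners \cite[1.1]{AN3}.

\begin{prop}\label{twisted}
$\tw\T$ is a quantum groupoid. If $(\sigma,\tau)$ has finite order $n$, it is a direct summand of $\ku^{\vt/n}\T'$ for some double groupoid $\T'$.
\end{prop}

\pf (Compare \cite[Section 3]{AN2}.) Suppose that $\sigma,\tau$ take values in the group $\mu_n$ of $n$-th roots of unity. Let $\T'$ have the same edges as $\T$, and boxes $(A,\zeta)$, $\zeta\in\mu_n$, with
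\[
(A,\zeta)\circ(B,\eta)=(A\circ B,\zeta\eta\,\sigma(A,B)),\quad
(A,\zeta)*(B,\eta)=(A*B,\zeta\eta\,\tau(A,B)^{-1}).
\]
The interchange law is \eqref{compat}, and $\vt/n$ is a weight. For each $j$ modulo $n$, the elements $\frac1n\sum_\zeta\zeta^{-j}(A,\zeta)$ span a direct summand of $\ku^{\vt/n}\T'$, whose operations are given by the formulas above for $(\sigma^j,\tau^j)$. Take $j=1$.

In general, the normalized 2-cocycles form a closed subgroup of a torus, so those of finite order are Zariski dense. The axioms are Laurent polynomial identities in $\sigma,\tau$, hence they always hold. \epf

\begin{lema}\label{slimsum}
If $\T$ is slim, every direct sum decomposition of $H=\tw\T$ comes from a decomposition of $\T$ as a disjoint union.
\end{lema}

\pf Let $c$ be the unit of a summand. A box appearing in $c$ has trivial vertical sides, because $c\in H_s\cap H_t$. Its top equals its bottom, because $c$ is central. By slimness it lies in $\Hc$. So $c$ is a sum of elements of $\Hc$, and each summand is spanned by boxes. The formulas for the operations show that a box, its sides and its vertices belong to the same summand. \epf

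\subsection{Change of base}

\

An idempotent $p$ of a separable Frobenius algebra $R$ will be called \emph{dominant} if $\nu(p)=p$ and $\sum_a apa^*=1$. Then $RpR=R$. A basis adapted to the Peirce decomposition shows that $(pRp,\phi)$ is again separable Frobenius.

If $R=H_t$, we map $R^e=R\ot R^{\rm op}$ to $H$ by $z\ot z'\mapsto z\Ss^{-1}(z')$. Put $p'=\Ss^{\pm1}(p)$ and $\varpi=p\ot p\in R^e$. Let $\pi=pp'$ be the image of $\varpi$, and let $H_p=\pi H\pi$. Since $R^e\varpi R^e=R^e$, multiplication gives an isomorphism
\begin{equation}\label{morita}
R^e\varpi\ot_{\varpi R^e\varpi}H_p\ot_{\varpi R^e\varpi}\varpi R^e\simeq H.
\end{equation}

\begin{lema}\label{base}
Let $p\in R$ be dominant. Then $H\mapsto H_p$ is a bijection, up to isomorphism, between quantum groupoids with target subalgebra $(R,\phi)$ and those with target subalgebra $(pRp,\phi)$, where $z\in pRp$ is identified with $zp'$. There is a monoidal equivalence $\Rep H\simeq\Rep H_p$. The maps $\ep,\ep_t,\Ss$ of $H_p$ are the restrictions of those of $H$, and its comultiplication $\Delta_p$ satisfies
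\begin{equation}\label{deltap}
\Delta_p(h)=(\pi\ot\pi)\Delta(h)(\pi\ot\pi),\qquad \Delta(h)=\Delta(1)\Delta_p(h)\Delta(1).
\end{equation}
\end{lema}

\pf We use two results of Schauenburg. By \cite[Theorems 5.1, 5.5, 6.1]{S1}, a quantum groupoid with target subalgebra $(R,\phi)$ is the same as a $\times_R$-Hopf algebra. The counit of the latter is $\ep_t$, one has $\ep=\phi\,\ep_t$, and $\Delta$ is the unique lift of its coproduct to $\Delta(1)(H\ot H)$. By \cite{S2}, the equivalence $M\mapsto pMp$ between $R$-bimodules and $pRp$-bimodules induces a bijection $H\mapsto\pi H\pi$ between $\times_R$- and $\times_{pRp}$-Hopf algebras, which preserves the monoidal categories of modules. It remains to identify the operations.

The inverse of the natural map $pMp\ot_{pRp}pNp\to pM\ot_RNp$ sends $m\ot n$ to
\[
\sum\nolimits_a m\cdot ap\ot pa^*\cdot n=(p'\ot p)\Delta(1)(m\ot n).
\]
Hence $(\pi\ot\pi)\Delta(h)(\pi\ot\pi)$ represents the coproduct of $h\in H_p$. By \eqref{w4},
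\[
\Delta(1)(p'\ot p)\Delta(1)=\Delta(1)\Big(1\ot\sum\nolimits_a apa^*\Big)=\Delta(1).
\]
Together with \eqref{w1}, this shows that our representative is the required lift, and it gives the second formula in \eqref{deltap}. The unit object $R$ goes to $pRp$, so $\ep_t$ and $\ep$ restrict. Finally, $\sum a\ot a^*=\sum\nu(a^*)\ot a$, so dominance gives $\Ss(1_1)p1_2=1=1_1p'\Ss(1_2)$. Therefore
\[
\Ss(h_1)ph_2=\ep_s(h),\qquad h_1p'\Ss(h_2)=\ep_t(h),\qquad \Ss(h_1)p\,\ep_t(h_2)=\Ss(h).
\]
These yield the antipode axioms for $\Delta_p$ and the restriction of $\Ss$. \epf

\section{Positive bases}

\subsection{Definition and basic properties}

\

\begin{definition}
A basis $\Bs$ of a quantum groupoid $H$ is \emph{positive} if the multiplication, the comultiplication, the unit and the counit have non-negative real structure constants.
\end{definition}

Let $H_+$ be the cone spanned by $\Bs$. Its elements, and the maps preserving such cones, are called positive. We freely rescale $\Bs$ by positive numbers. For $h,k$ in $H_+$, or in a tensor power, we write $h\le k$ if $k-h$ is positive. We write $h\prec k$ if $\lambda h\le k$ for some $\lambda>0$, and $h\sim k$ if $\lambda h=k$ for some $\lambda>0$. Clearly $H^{\rm op}$, $H^{\rm cop}$ and $H^*$ also have positive bases, and $\ep_t,\ep_s$ are positive.

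\begin{lema}\label{elem}
(i) A non-negative matrix with a non-negative inverse is monomial.

(ii) The image of a non-negative idempotent matrix has a basis of non-negative vectors whose coordinate functions are restrictions of non-negative linear forms.

(iii) Cocycles of degree $1$ or $2$ on a finite groupoid with values in $\mathbb R_{>0}$ are coboundaries. In particular, an action by positive monomial maps becomes a permutation action after rescaling.

(iv) Suppose that the multiplication and the unit of an algebra are positive in some basis. After rescaling, the basis elements appearing in $1$ are orthogonal idempotents. For each basis element $A$, exactly one of them fixes $A$ on the left, and the others annihilate it; likewise on the right.
\end{lema}

\pf Parts (i) and (iii) are standard, and (ii) is Flor's description of non-negative idempotents \cite{F}. For (iv), rescale so that $1=\sum x$. From $\sum xA=A$ we get $xA\in\mathbb R A$, and similarly $Ax\in\mathbb RA$. Thus $xy=0$ for $x\ne y$, so $x^2=x$, and the rest follows. \epf

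\subsection{Structure of the target subalgebra}

\

Let $\Ec$ be a groupoid with base $\Pc$ and identities $1_P$. Let $\omega:\Pc\to\mathbb R_{>0}$ satisfy
\begin{equation}\label{omega}
\sum_{s(a)=P}\omega(e(a))=1,\qquad P\in\Pc.
\end{equation}
Put $\phi_0(1_P)=1/\omega(P)$, and $\phi_0=0$ on the other arrows. Then $(\ku\Ec,\phi_0)$ is separable Frobenius, with $a^*=\omega(e(a))a^{-1}$ and $\nu(a)\sim a$.

\begin{definition}
An \emph{inflation datum} for $\Ec$ is a pair $(Y,u)$, where $Y$ is a finite right $\Ec$-set, possibly empty, and $u$ is an automorphism of the module $\ku Y$ given by a non-negative monomial matrix that maps no $\Ec$-orbit to itself.
\end{definition}

Given such a datum, let $R=\End_{\Ec}(\ku\Ec\oplus\ku Y)$, and let $R_+$ be the cone of non-negative matrices in $R$. It is spanned by a basis of $R$, namely the characteristic matrices of the orbits of $\Ec$ on pairs. Let $p$ be the projection onto $\ku\Ec$, so that $pRp=\ku\Ec$, and put
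\[
\phi(z)=\phi_0(pzp)+\Tr\big(u(1-p)z(1-p)\big).
\]
We denote the triple $(R,\phi,R_+)$ by $R(\Ec,\omega,Y,u)$.

\begin{lema}\label{model}
The algebra $(R,\phi)$ is separable Frobenius and $p$ is dominant. The maps $\nu^{\pm1}$ are positive, and $a^*\in R_+$ for every $a$ in the above basis.
\end{lema}

\pf We have $\phi(z)=\Tr(\tilde uz)$, where $\tilde u\in R_+$ is the direct sum of a positive diagonal matrix and $u$. The trace form pairs each basis element only with its transpose. So $\phi$ is non-degenerate, $a^*\sim \tilde u^{-1}a^T$, and $\nu$ is conjugation by $\tilde u$.

If $a\in R(1-p)$, then $aa^*=0$, because $u$ moves every orbit. Hence $\sum aa^*=\sum apa^*$. This element is central, as in any Frobenius algebra, and its product with $p$ is $p$ by \eqref{omega}. Since $\ku\Ec$ contains every simple $\ku\Ec$-module, $RpR=R$. So the element is $1$. \epf

The next result is related to the description of groupoids as special dagger Frobenius algebras in the category of relations \cite{HCC}. We have no dagger, and this is what leaves room for $Y$.

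\begin{prop}\label{target}
If $H$ has a positive basis, then $(H_t,\ep,H_t\cap H_+)$ is isomorphic to some $R(\Ec,\omega,Y,u)$. Moreover, $Y=\emptyset$ if and only if all eigenvalues of $\Ss^2$ on $H_t$ are positive.
\end{prop}

\pf Put $R=H_t$ and $\phi=\ep|_R$. By Lemma \ref{elem} (ii), applied to $\ep_t$, the cone $R\cap H_+$ is spanned by a basis of $R$. In this basis the multiplication, the unit, $\phi$ and $\sum a\ot a^*=(\ep_t\ot\id)\Delta(1)$ are positive. So the matrix $(\phi(ab))$ is monomial, and each $a^*$ is a positive multiple of a basis element. The map $\nu=\ep_t\ep_s|_R$ is positive, and so is $\nu^{-1}$, by passing to $H^{\rm op}$. Thus $\nu$ permutes the idempotents $1_Q$ given by Lemma \ref{elem} (iv). Let $\Pc$ index those fixed by $\nu$, and let $p$ be their sum.

If a basis element $a$ lies in $1_PR1_Q$, then $a^*\in\nu^{-1}(1_Q)R1_P$. So $aa^*=apa^*$, and $p$ is dominant. For $Q\in\Pc$ we have $1_Q^*=1_Q1_Q^*\le1$, whence $1_Q^*\sim1_Q$. Therefore $1_Q$ is the only basis element of $R1_Q$ on which $\phi$ is non-zero.

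Now let $a\in1_PR1_Q$ be a basis element, with $P,Q\in\Pc$. Since $\phi(a^*a)=1$, we get $1_Q\prec a^*a$ and $a\prec aa^*a$. Hence $0\ne aa^*\le1$, so $aa^*\sim1_P$. The same applies to $a^*$, so $a$ has a positive two-sided inverse. By Lemma \ref{elem} (i) and (iii), after rescaling, the basis of $pRp$ is a groupoid $\Ec$, and the basis of $Rp$ is a right $\Ec$-set $\Ec\sqcup Y$. The function $\omega(P)=1/\phi(1_P)$ satisfies \eqref{omega}.

Since $RpR=R$, we have $R=\End_{\Ec}(Rp)$. Positive elements act by non-negative matrices. The converse follows from $z=\sum(zap)a^*$. In particular, the $1_Q$ are the projections onto the orbits.

As $\nu(p)=p$, the form $\phi$ vanishes on $pR(1-p)$ and $(1-p)Rp$. On $\End_\Ec(\ku Y)$ it is $\Tr(u\,\cdot)$ for a unique invertible $u$. Both pairings $\Tr(ab)$ and $\Tr(uab)$ have non-negative monomial matrices, so multiplication by $u$ maps the cone onto itself. Hence $u^{\pm1}$ are non-negative, and $u$ is monomial. On this subalgebra $\nu$ is conjugation by $u$, so $u$ fixes no orbit.

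If $Y=\emptyset$, then $\nu$ is diagonal with positive entries. Otherwise it permutes the $1_Q$ non-trivially, and has a root of unity other than $1$ as an eigenvalue. \epf

A positive basis will be called \emph{reduced} when $Y=\emptyset$. For instance, the boxes form a reduced basis of $\ku^\vt\T$ if $\vt>0$; here $\Ec$ is the core and $\omega=\vt$.

\subsection{Inflation}

\

Let $L$ be a quantum groupoid with a reduced basis and $L_t=\ku\Ec$, and let $(Y,u)$ be an inflation datum. The \emph{inflation} of $L$ is the quantum groupoid $H$ with $H_t=R(\Ec,\omega,Y,u)$ and $H_p=L$ given by Lemma \ref{base}. When $L=\ku^\vt\T$ with $\vt>0$, we denote it by $H(\T,\vt,Y,u)$.

By Lemma \ref{elem}, the three factors in \eqref{morita} are permutation modules over the groupoid algebra $\varpi R^e\varpi$. So the orbits of matching triples of basis elements give a basis of $H$, which we call \emph{standard}. Its cone is generated by the products $whw'$, with $h\in L_+$ and $w,w'\in R^e_+$.

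\begin{theorem}\label{inflation}
(i) The standard basis of an inflation is positive. If the antipode of $L$ is positive, so is that of $H$.

(ii) Every positive basis of a quantum groupoid is, up to scalars, the standard basis of an inflation.
\end{theorem}

\pf (i). The cone is closed under products because $\varpi R^e_+\varpi$ preserves $L_+$. By Lemma \ref{model}, we may write $1=\sum_i w_i\varpi w_i'$ in $R^e$, with $w_i,w_i'\in R^e_+$. Since $\pi\in L_+$, the image of $R_+^e$ is positive. In particular, $1$ and $\Delta(1)$ are positive. Then $\Delta$ is positive by \eqref{w1} and \eqref{deltap}.

By \eqref{w2}, $\ep_t(z\Ss^{-1}(z')k)=z\ep_t(k)z'$ for $z,z'\in R$ and $k\in H$. For $h\in L_+$ and $w'\in R^e_+$ it follows that $\ep_t(\pi w')\in pR_+p$, so $\ep_t(hw')=\ep_t(h\,\ep_t(\pi w'))\in R_+$. Hence $\ep_t(whw')\in R_+$, and $\ep=\phi\,\ep_t$ is positive. Finally, $\Ss(z\Ss^{-1}(z'))=z'\Ss^{-1}(\nu(z))$, which gives the claim on the antipode.

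(ii). Take $p$ from Proposition \ref{target}. The elements $p,p',1-p,1-p'$ are positive, so $L=H_p$ is spanned by a subset of $\Bs$. By Lemma \ref{base}, this subset is a reduced positive basis of $L$. Clearly $R^e_+L_+R^e_+\subseteq H_+$. Conversely, if $h\in H_+$, then
\[
h=\sum\nolimits_{i,j}w_i\,(\pi w_i'hw_j\pi)\,w_j'.
\]
So the two cones agree. \epf

\subsection{The double groupoid of a reduced basis}\label{reduced}

\

From here to the end of Subsection \ref{cocycles}, $\Bs$ is a reduced basis of $H$, with $H_t=\ku\Ec$. For $a\in\Ec$ put $\bar a=\Ss^{-1}(a^{-1})$. Then $a\mapsto\bar a$ is a positive algebra isomorphism $H_t\to H_s$, and \eqref{w4} gives
\begin{gather}
\label{d1}\Delta(1)=\sum_{a\in\Ec}\omega(s(a))\,\bar a\ot a,\\
\label{d2}\Delta(1)(\bar a\ot a)=\Delta(1)(1\ot1_{e(a)}),\quad
(\bar a\ot a)\Delta(1)=\frac{\omega(e(a))}{\omega(s(a))}(1\ot1_{s(a)})\Delta(1).
\end{gather}
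The four \emph{vertices} of $A\in\Bs$ are defined by
\[
A=1_{tl(A)}A=\bar1_{tr(A)}A=A1_{bl(A)}=A\bar1_{br(A)}.
\]
The groupoid $\Ec$ acts at these vertices by $aA$, $\bar aA$, $Aa$, $A\bar a$. The four actions commute, and they permute $\Bs$ up to positive scalars.

Let $\Hc\subseteq\Bs$ be the support of $1$, scaled so as to consist of idempotents, and let $\Vc\subseteq\Bs$ be the support of $\ep$. By Lemma \ref{elem} (iv) for $H$ and $H^*$, each $A\in\Bs$ has unique \emph{sides} $t(A),b(A)\in\Hc$ and $l(A),r(A)\in\Vc$ with
\[
t(A)A=A=A\,b(A),\qquad l(A)\ot A\prec\Delta(A),\qquad A\ot r(A)\prec\Delta(A).
\]
Suppose that $U\ot V\prec\Delta(A)$, with $U,V\in\Bs$. The same lemma gives $l(U)=l(A)$, $r(U)=l(V)$ and $r(V)=r(A)$. It also gives $V=A$ if $U\in\Vc$, and $U=A$ if $V\in\Vc$. By \eqref{w1} and \eqref{d1}, $U$ has the left vertices of $A$, $V$ has the right vertices of $A$, and the right vertices of $U$ are the left vertices of $V$.

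Thus an element of $\Hc$ goes from a left to a right vertex, an element of $\Vc$ goes from a top to a bottom vertex, and the sides of $A$ fit into a square. We call
\[
\partial A=(t(A),l(A),r(A),b(A))
\]
the \emph{frame} of $A$. Passing to $H^{\rm op}$ exchanges top and bottom, and passing to $H^{\rm cop}$ exchanges left and right. Both preserve reducedness; this is what ``by symmetry'' will mean.

\begin{lema}\label{edges}
Let $A,B,C,U,V\in\Bs$.

(i) If $bl(A)=tl(B)$, there are $U',V'\in\Bs$ with $U'\ot V'\prec\Delta(B)$ and $AU'\ne0$.

(ii) $\Hc$ and $\Vc$ are groupoids over $\Pc$, with common identities $\Theta_P$. The compositions are characterized by $x\ot y\prec\Delta(x*y)$ and $g\circ h\prec gh$.

(iii) If $C\prec AB$, then $\partial C=\partial A\circ\partial B$. If $U\ot V\prec\Delta(A)$, then $\partial A=\partial U*\partial V$.
\end{lema}

In (iii), frames are composed in the double groupoid of all squares with sides in $\Hc$ and $\Vc$.

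\pf Since $H$ is a permutation module over $\ku\Ec$ on either side, $A\ot B\neq0$ in $H\ot_{H_t}H$. So (i) follows from the injectivity of \eqref{can}.

Let $g,h\in\Vc$ meet at $P$. Then $\ep(gh)=\ep(g1_1)\ep(1_2h)\ge\omega(P)\ep(g)\ep(h)>0$, so $k\prec gh$ for some $k\in\Vc$. Suppose that $C\prec AB$, $l(A)=g$ and $l(B)=h$. Then $k\ot C\prec\Delta(A)\Delta(B)$, so $k\ot C\prec\Delta(C')$ for some $C'\in\Bs$. This forces $C'=C$ and $l(C)=k$. The same argument applies to $r$. Taking $A=g$ and $B=h$ shows that $k$ is unique. Computing in two ways the left side of a basis element in $ghk'$ shows that $\circ$ is associative.

Let $x,y\in\Hc$ be composable. By \eqref{d1}, $x\ot y\prec\Delta(z)$ for some $z\in\Hc$. If $U\ot V\prec\Delta(A)$, $t(U)=x$ and $t(V)=y$, then $U\ot V\prec\Delta(zA)$, so $t(A)=z$. The same argument applies to $b$. Uniqueness of $z$ and associativity follow as before, using $\Delta^{(2)}$. This proves (iii).

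Since $\ep(1_P)>0$, there is $\Theta_P\in\Hc\cap\Vc$ with all vertices $P$. Any two such elements have non-zero product, so $\Theta_P$ is unique. It is an identity for $\circ$ because it lies in $\Hc$, and for $*$ because it lies in $\Vc$.

Part (i), with $A=x$ and $B=\Theta_{tl(x)}$, gives a right inverse $t(V')$ of $x$. Let $g\in\Vc$ end at $P$. Then $\Theta_P\ot g\prec(\Theta_P\ot g)\Delta(1)$. By the surjectivity of \eqref{can}, there are $A,B,U$ with $U\ot g\prec\Delta(B)$ and $\Theta_P\prec AU$. Hence $\Theta_P=r(A)\circ g$. So both categories are groupoids. \epf

We write $1$ for an identity side, and $\F$ for the set of frames of elements of $\Bs$. By Lemma \ref{edges} (i), with $A\in\Hc$ and $B\in\Vc$, every top left corner has a filling in $\F$.

\begin{lema}\label{whisker}
(i) Let $r(A)=\Theta_P$, and let $x\in\Hc$ start at $P$. Then $A'\ot x^{-1}\prec\Delta(A)$ for some $A'\in\Bs$, and $\partial A'=\partial A*x$.

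(ii) Let $b(A)=t(B)$. If $B\in\Vc$, or $r(A)=1$, or $r(B)=1$, then $AB\ne0$.

(iii) If $(x,g,1,1)\in\F$, then $(x^{-1},g^{-1},1,1)\in\F$.
\end{lema}

\pf (i). Since $x\ot x^{-1}\prec\Delta(\Theta_P)$, we have $A\ot x\ot x^{-1}\prec\Delta^{(2)}(A)$.

(ii). If $B=g\in\Vc$, then $A\prec Agg^{-1}$. If $r(A)=1$, part (i) gives $A'\ot b(A)\prec\Delta(A)$ with $b(A')=1$. Then $0\ne A'l(B)\ot B\prec\Delta(AB)$. The last case follows by symmetry.

(iii). Regard a pair $(x,g)$ with $(x,g,1,1)\in\F$ as an arrow from the common source of $x$ and $g$ to their common end. By (i) and (ii), these pairs are closed under componentwise composition. They thus form a finite subcategory $\C$ of a groupoid. Let $n(P)$ be the number of arrows of $\C$ ending at $P$. If $O\to P$ is not invertible in $\C$, composition with it is injective and misses the identity, so $n(O)<n(P)$.

Suppose that $(x,g):P\to Q$ is not invertible, with $n(P)$ minimal. Then all arrows ending at $P$ are invertible. Choose a filling $f=(x^{-1},g^{-1},h,y)\in\F$. By (i), its mirror image and (ii), the following frames lie in $\F$:
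\[
\big((x,g,1,1)*x^{-1}\big)\circ f=(1,1,h,y),\qquad
\big(y^{-1}*(1,1,h,y)\big)\circ h^{-1}=(y^{-1},h^{-1},1,1).
\]
The last one is an arrow of $\C$ ending at $P$, so $(y,h,1,1)\in\F$. But then
\[
f\circ(y,h,1,1)\circ h^{-1}=(x^{-1},g^{-1},1,1)
\]
lies in $\F$, a contradiction. \epf

The next lemma is what allows us to dispense with any positivity assumption on the antipode.

\begin{lema}\label{core}
If $A\in\Bs$ and $r(A)=1$, then $A\sim a\,b(A)$ for some $a\in\Ec$.
\end{lema}

\pf Fix $Q\in\Pc$ and write $\Theta=\Theta_Q$. We have $0\le\ep_t(\Theta)\le1_Q$ and $\ep(\Theta)=\ep(1_Q)$, so $\ep_t(\Theta)=1_Q$. Hence $\ep_t(a\Theta)=a$ if $e(a)=Q$.

Let $V\in\Bs$ with $r(V)=\Theta$, and suppose that $\ep_t(V)\ne0$. By \eqref{w2}, $\ep(aV)>0$ for some $a\in\Ec$. So $aV$ is a multiple of an element of $\Vc$, whose right side is $\Theta$ by \eqref{w1}. Thus $V\sim a^{-1}\Theta$, and $V=\ep_t(V)\Theta$. Whether or not $\ep_t(V)$ vanishes, we obtain
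\begin{equation}\label{ineq}
V\Theta\ge\ep_t(V)\Theta\qquad\text{whenever } r(V)=\Theta.
\end{equation}

Suppose first that $\partial A=(x,g,\Theta,\Theta)$. By the above, it suffices to prove that $\ep_t(A)\ne0$. Assume the contrary. By Lemma \ref{whisker}, there is $A'\in\Bs$ with frame $(1,g^{-1},1,x)$, and $A'A\ne0$. Choose $N\in\Bs$ with $N\prec A'A$. All sides of $N$ equal $\Theta$, and $\ep_t(N)=0$ by \eqref{w2} and positivity.

By \eqref{ineq} and \eqref{w3}, $\Delta(N)(\Theta\ot\Theta)\ge\Delta(1)(N\ot\Theta)$. By symmetry, also $\Delta(N)(\Theta\ot\Theta)\ge\Delta(1)(\Theta\ot N)$. These two lower bounds have disjoint supports: the second tensor factors are of the form $a\Theta$ in the first and $aN$ in the second, and $\ep_t$ kills only the latter. Hence
\[
\Delta(N)(\Theta\ot\Theta)\ge\Delta(1)\,w,\qquad w=N\ot\Theta+\Theta\ot N.
\]
Since $w=(\Theta\ot\Theta)w$, induction gives $\Delta(N^n)(\Theta\ot\Theta)\ge\Delta(1)w^n$. Writing $N^0=\Theta$, we get
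\begin{equation}\label{growth}
\Delta(N^n)\ge\omega(Q)\sum_{k=0}^n\binom nk N^k\ot N^{n-k}.
\end{equation}
If $N^n=0$ with $n$ minimal, then \eqref{growth} gives $N\ot N^{n-1}=0$, which is absurd. So $N$ has spectral radius $\rho>0$. For the $\ell^1$-norm there is $c>0$ with $\|N^k\|\ge c\rho^k$ for all $k$. Then \eqref{growth} yields $\|N^n\|\ge c'(2\rho)^n$ for some $c'>0$. This contradicts $\|N^n\|^{1/n}\to\rho$.

In general, put $x=b(A)$. Lemma \ref{whisker} (i) gives $A'\ot x\prec\Delta(A)$, where $A'$ has trivial right and bottom sides. So $A'\sim a\Theta_P$ for some $a$ and $P$. Then $\Theta_P\ot x\prec\Delta(a^{-1}A)$, whence $a^{-1}A\sim x$. \epf

Let $\Bs_f$ be the set of basis elements with frame $f$, and let $H_f$ be its span. Let $K_P$ be the set of $a\in\Ec$ ending at $P$ such that all sides of $a\Theta_P$ are identities.

\begin{prop}\label{frames}
(i) If $b(A)=t(B)$, then $AB\ne0$.

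(ii) If $A$ and $B$ have the same bottom and right sides, then $B\sim aA$ for some $a\in\Ec$. Similarly for the other corners.

(iii) If $l(U)=l(B)$, then $U\ot V\prec\Delta(B)$ for some $V\in\Bs$.

(iv) For each of the four actions, an arrow acting at a vertex $P$ of $A$ preserves $\partial A$ if and only if it lies in $K_P$. The groups $K_P$ are abelian. The groups at the four vertices of $f\in\F$ induce one and the same simply transitive group $K_f$ of permutations of the rays of $\Bs_f$.

(v) $\F$ is a slim double groupoid, and $\vt(P)=|K_P|\,\omega(P)$ is a weight on it.
\end{prop}

\pf (i). Lemma \ref{edges} (i), applied to $A$ and $l(A)^{-1}$, gives $U,C\in\Bs$ with $C\prec AU$ and $l(C)=1$. By Lemma \ref{core} and symmetry, $C\sim t(A)\bar a$. So $t(A)\prec AU\bar a^{-1}$. By symmetry, there is $A'\in\Bs$ with $b(A)\prec A'A$; its frame is $(\partial A)^v$. Now $B\prec A'AB$.

(ii). We have $B\prec BA'A$, so $B\prec CA$ for some basis element $C\prec BA'$. Here $r(C)=1$ and $b(C)=t(A)$. By Lemma \ref{core}, $C\sim a\,t(A)$.

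(iii). Lemma \ref{edges} (i) gives $U'\ot V'\prec\Delta(B)$ with $t(U')=t(U)$. By (ii), $U\sim U'\bar a$. By \eqref{d2}, $U\ot V'a\prec\Delta(B)$.

(iv). Let $x=t(A)$ and $\Theta=\Theta_{tl(A)}$. From $aA=(ax)A$ and $a\Theta\ot x\prec\Delta(ax)$ we get
\[
\partial(aA)=\big(\partial(a\Theta)*x\big)\circ\partial A.
\]
This proves the first claim for the top left action. By symmetry, each of the other actions has its own groups with this property, and we must identify them. If $k\in K_P$, then $kx=xkx$ for all $x\in\Hc$. So $k$ commutes with $\Hc$, and $\Theta_Pk$ has trivial frame. The converse holds by symmetry. Next, if $e(a)=P$, then $\bar a\Theta_P\ot a\Theta_P\prec\Delta(z)$ for some $z\in\Hc$, by \eqref{d1}. Comparing bottoms gives $z=\Theta_P$. So one of these two frames is trivial if and only if the other is. Thus the four groups at $P$ coincide.

By (ii), the four actions on the rays of $\Bs_f$ are transitive. Two commuting transitive groups are simply transitive, and each is the centralizer of the other. So three or more pairwise commuting transitive groups coincide and are abelian. Finally, $K_P$ acts freely on the orbit of $\Theta_P$, because $\ep_t(k\Theta_P)=k$. Hence $K_P$ is abelian.

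(v). By (i) and its proof, $\F$ is closed under vertical composition and inversion. Part (iii) says that $f^h*f'\in\F$ whenever $f,f'\in\F$ have the same left side. This gives closure under horizontal inversion and composition. The fillings of the bottom right corner of $A$ are the frames $\partial(aA)$, each obtained $|K_{s(a)}|$ times. So the weight condition is \eqref{omega}. \epf

\section{Weak Hopf algebras with a positive basis}

\subsection{The structure constants}

\

We keep the notation of Subsection \ref{reduced}, and rescale so that $K_f$ permutes $\Bs_f$. Write $\Delta(h)_{f,f'}$ for the component of $\Delta(h)$ in $H_f\ot H_{f'}$.

\begin{lema}\label{interchange}
Let $\left(\begin{smallmatrix}f_1&f_2\\f_3&f_4\end{smallmatrix}\right)$ be a composable array in $\F$ with central vertex $Q$. If $h\in H_{f_1*f_2}$ and $k\in H_{f_3*f_4}$, then
\[
\Delta(h)_{f_1,f_2}\,\Delta(k)_{f_3,f_4}=\vt(Q)\,\Delta(hk)_{f_1\circ f_3,\,f_2\circ f_4}.
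\]
\end{lema}

\pf The component of $\Delta(hk)$ on the right is the sum of the products on the left, over all arrays with the same row and column composites. Such an array is determined by its first entry, which has the top and left sides of $f_1$. By Proposition \ref{frames}, these arrays are
\[
\begin{pmatrix}f_1\bar a&f_2a\\ \bar a^{-1}f_3&a^{-1}f_4\end{pmatrix},\qquad s(a)=Q,
\]
each obtained $|K_Q|$ times. By \eqref{d2}, the corresponding two factors are
\[
\Delta(h)_{f_1,f_2}(\bar a\ot a)\qquad\text{and}\qquad
\frac{\omega(e(a))}{\omega(Q)}(\bar a^{-1}\ot a^{-1})\Delta(k)_{f_3,f_4}.
\]
Summing their products and using \eqref{omega} gives the result. \epf

Put $z=\sum_P|K_P|^{-1}\sum_{k\in K_P}k$, and let $v_f$ be the average of $\Bs_f$. For $A\in\Bs_f$ we have $zA=Az=\bar zA=v_f$. So $z=\bar z$ is a central idempotent in $H_s\cap H_t$, and $zH$ is a direct summand of $H$ with basis $(v_f)_{f\in\F}$.

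\begin{prop}\label{untwisted}
After multiplying each set $\Bs_f$ by a positive scalar, the map $f\mapsto v_f$ is an isomorphism $\ku^\vt\F\to zH$.
\end{prop}

\pf By Lemma \ref{edges} (iii) and Proposition \ref{frames} (i), (iii), the operations of $zH$ have the same form as those of $\tw\F$, for strictly positive functions $\sigma,\tau$. They are cocycles by associativity and coassociativity, and they satisfy \eqref{compat} by Lemma \ref{interchange}. By Lemma \ref{elem} (iii), we may assume that $\sigma=1$.

For $g\in\Vc$, let $m_g$ be the probability measure on $\{d\in\F: l(d)=g\}$ proportional to $\vt(tr(d))\vt(br(d))$. Define $\log\psi(f)$ as the mean of $\log\tau(f,d)$ with respect to $m_{r(f)}$. The map $d\mapsto f'*d$ carries $m_{r(f')}$ to $m_{l(f')}$. So averaging the cocycle identity for $\tau$ gives
\[
\tau(f,f')\,\psi(f*f')=\psi(f)\psi(f').
\]

Now suppose that $f\circ f'$ is defined. Consider the vertically composable pairs $(d,d')$ with left sides $r(f),r(f')$. Give each pair a mass proportional to the product of the values of $\vt$ at its three right vertices. By the weight condition, $d$, $d'$ and $d\circ d'$ are distributed according to $m_{r(f)}$, $m_{r(f')}$ and $m_{r(f\circ f')}$. By \eqref{compat}, $\tau(f\circ f',d\circ d')=\tau(f,d)\tau(f',d')$. Averaging gives $\psi(f\circ f')=\psi(f)\psi(f')$.

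Hence replacing $v_f$ by $\psi(f)v_f$ keeps $\sigma=1$ and makes $\tau=1$. \epf

\subsection{The appearance of cocycles}\label{cocycles}

\

We fix this normalization and describe the remaining part of $H$.

\begin{prop}\label{general}
There are a slim double groupoid $\T$, a positive weight $\vt$ and a normalized 2-cocycle $(\sigma,\tau)$ of finite order such that $H\simeq\tw\T$. The antipode maps each element of $\Bs$ to a positive multiple of an element of $\Bs$.
\end{prop}

\pf \emph{Step 1: a new basis.} For a character $\chi$ of $K_P$, let $1_\chi\in\ku K_P$ be the corresponding idempotent. A \emph{labelled frame} is an element of $\F$ with a character attached to each vertex. Labelled frames form a slim double groupoid $\F^\sharp$, in which composition requires the labels to match. We say that $v\in H$ has labels $(\chi_1,\chi_2,\chi_3,\chi_4)$ at $(tl,tr,bl,br)$ if
\begin{equation}\label{labels}
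1_{\chi_1}\Ss(1_{\chi_2})\,v\,1_{\chi_3}\Ss(1_{\chi_4})=v.
\end{equation}

By Proposition \ref{frames} (iv), $H_f$ is the regular representation of $K_f$. So it is a direct sum of lines, each having labels. These labelled frames form a group $G_f$ under multiplication of labels, isomorphic to the dual of $K_f$. An element of $G_f$ is determined by any one of its labels. Put $\T=\bigcup_fG_f\subseteq\F^\sharp$.

Choose $A_f\in\Bs_f$, taking the element of $\Hc$ or $\Vc$ when $f$ is an identity frame. Decompose it into lines as $A_f=\sum_{\alpha\in G_f}v_\alpha$. Then
\begin{equation}\label{fourier}
\Bs_f=\Big\{\sum_{\alpha\in G_f}\xi(\alpha)v_\alpha:\ \xi\text{ a character of }G_f\Big\}.
\end{equation}
By \eqref{w1} and \eqref{d2}, both operations are homogeneous with respect to $\F^\sharp$. Thus
\[
v_\alpha v_\beta=\sigma(\alpha,\beta)v_{\alpha\circ\beta},\qquad
\Delta(v_\gamma)=\sum_{\alpha*\beta=\gamma}\vt(bl(\beta))\,\tau(\alpha,\beta)\,v_\alpha\ot v_\beta
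\]
for $\alpha,\beta,\gamma\in\T$. We set $\sigma$ or $\tau$ equal to $0$ when the composite is not in $\T$.

Multiplying by $z$ and using Proposition \ref{untwisted}, we see that $A_fA_{f'}$ is a convex combination of elements of $\Bs_{f\circ f'}$. Likewise, $\Delta(A_{f*f'})_{f,f'}/\vt(bl(f'))$ is a convex combination of elements of $\Bs_f\ot\Bs_{f'}$. So, for $\alpha\in G_f$ and $\beta\in G_{f'}$ with composite in $\T$,
\begin{equation}\label{convex}
\sigma(\alpha,\beta)=\sum_\xi c_\xi\,\xi(\alpha\circ\beta),\qquad
\tau(\alpha,\beta)=\sum_{\xi,\xi'}c_{\xi,\xi'}\,\xi(\alpha)\xi'(\beta),
\end{equation}
with convex coefficients depending only on $f,f'$. In particular, $|\sigma|,|\tau|\le1$.

\medbreak
\emph{Step 2: the edges.} For $x\in\Hc$, the element $A_x$ is idempotent, since $zA_x$ is. So $1$ is the sum of the $v_\alpha$ with $\alpha$ lying over $\Hc$. For $g\in\Vc$, the counit vanishes on $\Bs_g\setminus\{A_g\}$. So it takes the same value $\ep(v_g)=1/\vt(bl(g))$ on all $v_\alpha$ with $\alpha\in G_g$. The unit and counit axioms now show that the labelled sides of each $\alpha\in\T$ belong to $\T$, and that $\sigma,\tau$ are normalized.

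Let $\hat x,\hat y\in\T$ be composable horizontal edges lying over $x,y$, which meet at $Q$. The component of $\Delta(1)$ in $H_x\ot H_y$ is $\omega(Q)\sum_{k\in K_Q}\bar kx\ot ky$. The coefficient of $v_{\hat x}\ot v_{\hat y}$ in it is $\vt(Q)$, so $\tau(\hat x,\hat y)=1$. Similarly, for composable vertical edges $\hat g,\hat h\in\T$ meeting over $Q$,
\[
\ep(v_{\hat g}v_{\hat h})=\omega(Q)\sum_{k\in K_Q}\ep(v_{\hat g}\bar k)\,\ep(kv_{\hat h})=\ep(v_{\hat h}),
\]
so $\sigma(\hat g,\hat h)=1$. Thus both kinds of edges of $\T$ are closed under composition.

Since $\Ss^2$ fixes $K_P$, applying $\Ss$ to \eqref{labels} reverses the order of the four labels. Hence, if $\T$ has a horizontal or vertical edge $\chi\to\chi'$, it has one of the same kind $\chi'\to\chi$. A finite subcategory of a groupoid with this property is a subgroupoid. So the edges of $\T$ are closed under inversion.

\medbreak
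\emph{Step 3: the boxes.} Let $\hat x,\hat g\in\T$ form a top left corner, and let $f\in\F$ fill the underlying corner. Apply Lemma \ref{interchange} to the array $\left(\begin{smallmatrix}f&f^h\\f^v&f^{-1}\end{smallmatrix}\right)$, with $h=v_{\hat g}$ and $k=v_{\hat g^{-1}}$. By Step 2, the right-hand side is $\vt(br(f))\vt(tr(f))\,v_{\hat x}\ot v_{\hat x^{-1}}$. Therefore some $\alpha\in G_f$, necessarily unique, fills the labelled corner; its three inverses lie in $\T$; and
\[
\tau(\alpha,\alpha^h)\,\tau(\alpha^v,\alpha^{-1})\,\sigma(\alpha,\alpha^v)\,\sigma(\alpha^h,\alpha^{-1})=1.
\]
All four factors must have modulus $1$. Every $\alpha\in\T$ arises in this way.

Associativity gives $\sigma(\alpha,\beta)\sigma(\alpha^v,\alpha\circ\beta)=\sigma(\alpha^v,\alpha)$ for composable $\alpha,\beta\in\T$. So $|\sigma(\alpha,\beta)|=1$, and dually $|\tau|=1$ on all composable pairs. Hence $\T$ is a double subgroupoid of $\F^\sharp$. Fillings in $\T$ correspond bijectively to fillings in $\F$, so $\vt$ is a weight on $\T$. Lemma \ref{interchange} gives \eqref{compat}. A convex combination of roots of unity that has modulus $1$ is a root of unity, so $(\sigma,\tau)$ has finite order by \eqref{convex}. Thus $H\simeq\tw\T$.

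\medbreak
\emph{Step 4: the antipode.} By uniqueness, $\Ss(v_\alpha)$ is given by \eqref{antipode}. By \eqref{convex}, the functions $\alpha\mapsto\tau(\alpha,\alpha^h)$ and $\alpha\mapsto\sigma(\alpha^{-1},\alpha^h)$ are convex combinations of characters of $G_f$. Having modulus $1$, they are characters. Total inversion only permutes the labels, so it is a group isomorphism $G_f\to G_{f^{-1}}$. By \eqref{fourier}, $\Ss$ maps $\Bs_f$ onto a positive multiple of $\Bs_{f^{-1}}$. \epf

\subsection{The classification}

\

\begin{theorem}\label{main}
Every $H(\T,\vt,Y,u)$ is a quantum groupoid with a positive basis. Conversely, let $H$ be a quantum groupoid with a positive basis $\Bs$.

(i) If $H$ is indecomposable, there are a slim double groupoid $\T$, a positive weight $\vt$, an inflation datum $(Y,u)$ for its core, and an isomorphism $H\simeq H(\T,\vt,Y,u)$ which takes $\Bs$ to the standard basis, up to positive scalars.

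(ii) In general, $H$ is an inflation of a quantum groupoid isomorphic to $\tw\T$, where $\T$ is slim, $\vt$ is positive and $(\sigma,\tau)$ has finite order.

(iii) In (i) and (ii), $Y=\emptyset$ if and only if the eigenvalues of $\Ss^2$ on $H_t$ are positive. This holds if $H_t$ is commutative, or if $H$ is a $C^*$-quantum groupoid.

(iv) The matrix of the antipode in $\Bs$ is non-negative, and $H$ is semisimple and cosemisimple.
\end{theorem}

\pf The first claim is Theorem \ref{inflation} (i). By Theorem \ref{inflation} (ii), $H$ is an inflation of a quantum groupoid $L$ with a reduced basis. So (ii) follows from Proposition \ref{general}.

If $H$ is indecomposable, so is $L$, because $\Rep L\simeq\Rep H$. Then the idempotent $z$ of $L$ equals $1$, so all the groups $K_P$ are trivial and $\Bs_f=\{v_f\}$. Now (i) follows from Proposition \ref{untwisted}.

The equivalence in (iii) is part of Proposition \ref{target}. A commutative algebra has trivial Nakayama automorphism. In a $C^*$-quantum groupoid, $\Ss^2$ is conjugation by an invertible element which is positive in the $C^*$ sense \cite[Section 4]{BNS}, so its eigenvalues are positive.

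The antipode is positive by Proposition \ref{general} and Theorem \ref{inflation} (i). The algebra $H$ is Morita equivalent to a twisted groupoid algebra, hence it is semisimple. The same applies to $H^*$. \epf

\begin{cor}\label{coro}
(i) Every nearly positive basis of a finite-dimensional Hopf algebra, in the sense of \cite{LYZ}, is positive in the sense of \cite{LYZ}.

(ii) A quantum groupoid $H$ is isomorphic to the untwisted quantum groupoid $\ku\T$ of a vacant double groupoid if and only if it has a positive basis such that $H_t$ is spanned by positive orthogonal idempotents.

(iii) Suppose that $\Ss^2$ has positive eigenvalues on $H_t$. Then $H$ is a direct summand of a quantum groupoid with a positive basis if and only if $H\simeq\tw\T$, with $\T$ slim, $\vt$ positive and $(\sigma,\tau)$ of finite order.
\end{cor}

\pf Part (i) is contained in Theorem \ref{main} (iv).

(ii). The condition is necessary, because a vacant double groupoid has a discrete core. Suppose that it holds. Then the basis is reduced, as $H_t$ is commutative. The given idempotents add up to $1$, so they are combinations of the $1_P$. Hence $\Ec$ is discrete, $z=1$ and $\vt=1$. So $\F$ is vacant, and Proposition \ref{untwisted} applies.

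(iii). One implication is Proposition \ref{twisted}. Let $H=cH'$ be a summand of a quantum groupoid $H'$ with a positive basis, and use the notation of Proposition \ref{target} for $H'$. The map $\Ss^2$ permutes the orthogonal idempotents $c1_Q$, $Q\notin\Pc$, fixing no index $Q$. By the hypothesis on the eigenvalues, they all vanish. So $c=cp$, and $c=\Ss(c)=cp'$. Thus $H$ is a summand of $H'_p$. We conclude by Proposition \ref{general} and Lemma \ref{slimsum}. \epf

\subsection{Examples}

\

\begin{exa}\label{new}
\emph{Inflation produces new quantum groupoids.} Let $G=S_3$, and let $\T$ be the double groupoid of commutative squares in $G$, with $\vt=1/6$. Its core is $G$. Let $Y$ consist of two fixed points, and let $u$ exchange them. Then $H=H(\T,\vt,Y,u)$ is not isomorphic to $\ku^{\vt'}\T'$ for any double groupoid $\T'$ and any complex weight $\vt'$.
\end{exa}

\pf We have $R=H_t=\End_G(\ku G\oplus\ku^2)\simeq M_3(\ku)\times M_2(\ku)\times\ku$. The vertical groupoid of boxes of $\T$ is the action groupoid of $G\times G$ on $G$. So $\Rep H\simeq\Rep\ku^\vt\T\simeq\Rep G$, and the $\ku G$-bimodule underlying $X\in\Rep G$ is induced from the diagonal. Under the equivalence between $R$-modules and $\Rep G$, the functor $H\ot_R-$ attached to the left regular module is therefore the tensor product with a representation $W$ containing all three irreducibles. It follows that $R^e$ acts faithfully on $H$. It also follows that the length of $H\ot_RN$ is not the same for all simple $R$-modules $N$: tensoring $W$ with the two-dimensional representation increases its length.

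Suppose that $H\simeq\ku^{\vt'}\T'$. Then $R$ is the algebra of the core of $\T'$. No group has $(1,2)$, $(1,3)$ or $(1,2,3)$ as its full list of character degrees, so this core has trivial isotropy groups. The simple $R$-modules are then the $R1_Q$. The module $H\ot_RR1_Q$ is spanned by the boxes with top right vertex $Q$. Its length is the number of orbits of the core on these boxes, that is, the number of bottom right corners whose vertical edge starts at $Q$. The vertical edges of $\T'$ form a connected groupoid, since the unit object is simple. So do the horizontal edges, since $R^e$ acts faithfully. Hence this number does not depend on $Q$, a contradiction. \epf

\begin{exa}
\emph{Indecomposability cannot be dropped from Theorem \ref{main} (i).} Let $H=\ku^{\mathbb Z/2}\oplus\ku$, with primitive idempotents $\delta_0,\delta_1$ in the first summand and $\delta'$ in the second. The basis $A=\delta_0+\delta'$, $B=\delta_0-\delta'$, $C=\delta_1$ is positive and reduced. Since
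\[
\Delta(A)=\tfrac12(A\ot A+B\ot B)+C\ot C,\qquad \Delta(B)=\tfrac12(A\ot B+B\ot A)+C\ot C,
\]
the tensor $C\ot C$ appears in two different coproducts. So this basis is not the set of boxes of a double groupoid.
\end{exa}

\subsection{The category $\Rep H$}

\

The \emph{components} of a multifusion category $\C$ are the fusion categories $\mathbf 1_i\ot\C\ot\mathbf 1_i$, where the $\mathbf 1_i$ are the simple summands of the unit. If $\C$ is indecomposable, its components are Morita equivalent to each other \cite[2.4 and 5.5]{ENO}. A fusion category is \emph{pointed} if its simple objects are invertible, and \emph{group-theoretical} if it is Morita equivalent to a pointed one.

\begin{theorem}\label{gt}
Suppose that $H$ has a positive basis, or that $H=\tw\T$ with $\T$ slim and $\vt,\sigma,\tau$ arbitrary. Then all components of $\Rep H$ are group-theoretical. In particular, every fusion category of the form $\Rep\ku^\vt\T$ is group-theoretical.
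\end{theorem}

\pf If $\Rep\ku^\vt\T$ is a fusion category, then $\T$ is slim \cite{AN3}. So, by Theorem \ref{main} and Lemma \ref{base}, it suffices to treat $H=\tw\T$ with $\T$ slim.

Suppose first that there is exactly one vertical edge from any point to any other. Then a box is determined by its top and bottom. So the simple modules $M$ correspond to the classes of an equivalence relation on $\Hc$, with $\dim xM=1$ on the class and $0$ elsewhere. For any module $M$ and $P\in\Pc$, put
\[
d_P(M)=\sum_{x\in\Hc,\ s(x)=P}\vt(e(x))\dim xM.
\]
By the filling condition, each class contains an edge $x$ starting at $P$. The edges of that class starting at $P$ are the bottoms of the fillings of the corner with top $x$ and trivial left side. So $d_P(M)=1$ if $M$ is simple. Thus $d_P(M)$ is the length of $M$, for every $P$.

Boxes outside $\Hc$ have trace zero on every module. Taking the trace of the idempotent $\Delta(w)$, for $w\in\Hc$, gives
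\[
\dim w(M\ot N)=\sum_{x*y=w}\vt(e(x))\dim xM\,\dim yN.
\]
It follows that length is multiplicative under tensor products. So the unit is simple, and $M\ot M^*$ is simple whenever $M$ is. Hence $\Rep H$ is pointed.

In general, let $\widetilde\Vc$ be the groupoid whose objects are the arrows $g\in\Vc$, with one arrow $g\to g\circ h$ for each $h$ composable with $g$. It is an equivalence relation, and it covers $\Vc$ through $g\mapsto e(g)$. Define a double groupoid $\T^+$ as follows. Its vertical groupoid is $\Vc\sqcup\widetilde\Vc$. Its horizontal edges are the edges of $\Hc$ together with a lift of each endpoint. Its boxes are the boxes of $\T$ together with a lift of each vertical side. Then $\T^+$ is slim, and the fillings of a corner correspond bijectively to those of its image in $\T$. So $\vt,\sigma,\tau$ pull back to $\T^+$. Let $\C^+=\Rep\tw\T^+$.

A set $Z$ of points which is a union of vertical connected components determines a summand $\mathbf 1_Z$ of the unit. The category $\mathbf 1_Z\ot\C^+\ot\mathbf 1_Z$ is the one attached to the full double subgroupoid on $Z$. For $Z=\Pc$ it is $\Rep H$. For a connected component of $\widetilde\Vc$ it is a pointed fusion category, by the first case. Every point of $\Pc$ is joined by a horizontal edge to an object of $\widetilde\Vc$. By Lemma \ref{slimsum}, every indecomposable summand of $\C^+$ therefore has a pointed component. So all components of $\C^+$, and in particular those of $\Rep H$, are group-theoretical. \epf

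\subsection{Conclusion}

\

Double groupoids and inflation account for all positive bases of indecomposable quantum groupoids, and no fusion category outside the group-theoretical class can be reached with non-negative structure constants. For decomposable quantum groupoids we have obtained a normal form, but we have not determined exactly which $\tw\T$ possess a positive basis. Finite dimension is used essentially in Lemmas \ref{whisker} and \ref{core}; the infinite-dimensional nearly positive bases mentioned in \cite{LYZ} lie outside the scope of these arguments.

\end{document}
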